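\documentclass[oneside,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\im}{\sqrt{-1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
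\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pdeg}{pdeg}

\title[Holomorphic sectional curvature and elliptic curves]{Positive holomorphic sectional curvature on blow-ups along elliptic curves and moduli of parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact K\"ahler manifold of positive holomorphic sectional curvature, the Hodge numbers $h^{p,0}$ with $p>0$ are known to vanish. In the examples constructed so far, all $h^{p,q}$ with $p\neq q$ vanish. We show that this stronger vanishing fails in every dimension $n\geq 3$: the blow-up of $\bP^n$ along any elliptic normal curve has a K\"ahler metric of positive holomorphic sectional curvature in each rational K\"ahler class. This answers Yau's question on blow-ups affirmatively for these centers, and it gives positively curved Fano threefolds with non-trivial intermediate Jacobian. The metrics come from a general theorem: every compact moduli space of stable parabolic bundles with fixed determinant and generic weights, on a curve of genus at most one, has a K\"ahler metric of positive holomorphic sectional curvature.
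\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holomorphic sectional curvature of a K\"ahler manifold is the restriction of the sectional curvature to complex lines. Y.~Tsukamoto proved that a compact K\"ahler manifold on which it is positive is simply connected \cite{Tsu}. N.~Hitchin showed that such a manifold of dimension two is rational, and he constructed positively curved metrics on the Hirzebruch surfaces \cite{Hit}. In any dimension the manifold is projective and rationally connected, by the work of G.~Heier and B.~Wong \cite{HW} and of X.~Yang \cite{Yang}. In particular $h^{p,0}=0$ for $p>0$.

Much less is known about existence. S.-T.~Yau asked whether a blow-up of a positively curved manifold along a subvariety again carries a K\"ahler metric of positive holomorphic sectional curvature \cite[Problem 67]{Yau}. Shiyu Zhang recently solved this problem for surfaces, and he pointed to blow-ups along curves as a case that his method does not reach \cite[Section 1.3]{Zhang}. We recall the constructions that are available.

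\begin{example}\label{known}
The following compact manifolds have K\"ahler metrics of positive holomorphic sectional curvature.
\begin{enumerate}
\item Generalized flag manifolds; see \cite{Lee} and the references there.
\item Projectivized vector bundles over a manifold that has such a metric \cite{AHZ}.
\item Compact K\"ahler reductions of a flat $\bC^N$ by a compact group of unitary maps acting freely on the level set, for instance projective toric manifolds \cite[Theorem 3.1]{Zhang}.
\item Iterated blow-ups at points of projective toric manifolds \cite{Zhang}.
\end{enumerate}
\end{example}

Call a compact K\"ahler manifold \emph{Hodge--Tate} if $h^{p,q}=0$ whenever $p\ne q$. The manifolds in (1), (3) and (4) are Hodge--Tate; for (3) this follows from Kirwan's surjectivity theorem \cite{Kirwan}. The operation (2), products and deformations preserve this property. Thus none of these methods can produce a non-zero odd Betti number, and none can reach a blow-up along a curve of positive genus. This raises the question of whether positive holomorphic sectional curvature forces a K\"ahler manifold to be Hodge--Tate, as it does in dimensions one and two.

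We answer this question negatively in all dimensions $n\geq3$. Our main theorem is the following.

\begin{theorem}\label{Main1}
Let $E$ be a smooth projective curve of genus one, and let $A_1,\ldots,A_k$ be pairwise non-isomorphic line bundles on $E$ of the same degree $r\geq 2$. Suppose that $n:=k(r-1)\geq 3$, and embed $E$ in $P=(\bP^{r-1})^k$ by the complete linear systems $|A_i|$. Then the blow-up $\Bl_E P$ has a K\"ahler metric of positive holomorphic sectional curvature.

When $k=1$, so that $E\subset\bP^n$ is an elliptic normal curve, every rational K\"ahler class of $\Bl_E\bP^n$ contains such a metric.
\end{theorem}

To our knowledge, these are the first centers of positive genus for which Yau's question has been answered affirmatively. The theorem has the following consequences.

\begin{corollary}\label{Cor}
\
\begin{enumerate}
\item Every smooth hypersurface of bidegree $(1,2)$ in $\bP^1\times\bP^3$, and every smooth hypersurface of multidegree $(1,1,1,1)$ in $(\bP^1)^4$, has a K\"ahler metric of positive holomorphic sectional curvature. These are Fano threefolds with $h^{2,1}=1$, and every elliptic curve is the intermediate Jacobian of one of them.
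\item For each $n\geq3$ there is a compact K\"ahler $n$-fold of positive holomorphic sectional curvature such that $b_j\neq0$ for all $0\le j\le 2n$ other than $1$ and $2n-1$.
\item If $|p-q|\leq\min(p,q,n-p,n-q)$, then there is a compact K\"ahler $n$-fold of positive holomorphic sectional curvature with $h^{p,q}\neq0$.
\end{enumerate}
\end{corollary}

By (2) and Tsukamoto's theorem, $b_1$ and $b_{2n-1}$ are the only Betti numbers that the curvature condition forces to vanish.

To prove Theorem \ref{Main1}, we do not modify a metric on $P$ near $E$. We show instead that $\Bl_EP$ is a moduli space of parabolic bundles on the dual elliptic curve, and we apply the following theorem.

\begin{theorem}\label{Main2}
Let $C$ be a smooth projective curve of genus $0$ or $1$. Fix a rank, a determinant, and parabolic weights with multiplicities at finitely many points of $C$, such that every semistable parabolic bundle with these data is stable. Then the moduli space of stable parabolic bundles with these data has a K\"ahler metric of positive holomorphic sectional curvature.
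\end{theorem}

Moduli spaces of bundles on curves are K\"ahler reductions of flat spaces of connections. M.~Itoh proved that the reduced metric has non-negative holomorphic sectional curvature \cite{Itoh}; see also \cite[Theorem 7.6.38]{Kob} and \cite{ST}, and see \cite{TZ} for the metric in the parabolic case. For a reduction of $\bC^N$, Zhang obtained strict positivity from the compactness of the level set of the moment map \cite[Theorem 3.1]{Zhang}. In gauge theory the level set is not compact, and strict positivity is false when the genus is at least two (Remark \ref{higher}). Our substitute for compactness is the Riemann--Hurwitz formula. A direction of zero curvature produces a holomorphic $1$-form on a covering of $C$ that does not come from $C$. The parabolic weights bound the ramification of this covering, and in genus $0$ or $1$ they can be chosen so that no such form exists.

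We make no claim about Yau's question for arbitrary centers. In particular, our method does not treat curves of genus at least two.

\vspace{0.5em}
\textbf{Structure of the paper:}
Section \ref{sec2.1} recalls parabolic bundles and their description as equivariant bundles, and Section \ref{sec2.2} recalls the $L^2$-metric. Section \ref{sec3} proves Theorem \ref{Main2}: we derive the curvature formula in Section \ref{sec3.1} and exclude directions of zero curvature in Section \ref{sec3.2}. In Sections \ref{sec4.1} and \ref{sec4.2} we identify $\Bl_EP$ with a moduli space. In Section \ref{sec4.3} we compute the K\"ahler classes, which completes the proof of Theorem \ref{Main1}, and we deduce Corollary \ref{Cor}. Section \ref{sec5} contains the proofs of two standard facts used along the way.

\section{Parabolic bundles and the $L^2$-metric}\label{sec2}

We work over $\bC$, and $\bP(W)$ is the space of lines in $W$. For a K\"ahler metric $\omega=\im\sum G_{i\bar j}\,ds^i\wedge d\bar s^j$, the curvature tensor is
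\[
R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}G_{i\bar j}+\sum_{p,q} G^{p\bar q}\,\partial_kG_{i\bar q}\,\partial_{\bar l}G_{p\bar j}.
\]
The holomorphic sectional curvature is \emph{positive} if $R(v,\bar v,v,\bar v)>0$ for every non-zero tangent vector $v$ of type $(1,0)$.

\subsection{Parabolic bundles and equivariant bundles}\label{sec2.1}

Let $C$ be a smooth projective curve of genus $g$, and let $D\subset C$ be a finite set. A \emph{parabolic bundle} of rank $r$ is a vector bundle $V$ of rank $r$ together with, for each $x\in D$, a flag and weights
\[
V_x=V_{x,1}\supsetneq\cdots\supsetneq V_{x,l_x}\supsetneq V_{x,l_x+1}=0,\qquad 0\leq\alpha_{x,1}<\cdots<\alpha_{x,l_x}<1.
\]
The multiplicity of $\alpha_{x,j}$ is $\dim V_{x,j}/V_{x,j+1}$. The parabolic degree of a subbundle $F\subset V$ is
\[
\pdeg F=\deg F+\sum_{x,j}\alpha_{x,j}\dim\frac{F_x\cap V_{x,j}}{F_x\cap V_{x,j+1}}.
\]
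We call $V$ \emph{stable} if $\pdeg F/\rk F<\pdeg V/r$ for every subbundle $0\neq F\subsetneq V$, and \emph{semistable} if the weak inequality holds. We fix the rank, the weights, their multiplicities and a line bundle $\Lambda$. Let $M$ be the set of isomorphism classes of stable parabolic bundles with these data and with $\det V\cong\Lambda$.

Unless we say otherwise, the weights are rational. Let $m\geq2$ be a common denominator. We add to $D$ points that carry only the weight $0$, so that $|D|$ becomes a positive multiple of $m$; this does not change $M$. There is then a connected cyclic covering
\[
\varpi:\Sigma\to C,\qquad \Gamma:=\operatorname{Gal}(\Sigma/C)\cong\bZ/m\bZ,
\]
which is totally ramified over $D$ and unramified elsewhere. Near the point $y$ over $x\in D$ it has the form $w\mapsto w^m$.

To a parabolic bundle $V$ one attaches a $\Gamma$-equivariant bundle $\cE$ on $\Sigma$. Away from $\varpi^{-1}(D)$ it is $\varpi^*V$. Near $y$ it is freely generated by
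\begin{equation}\label{frame}
w^{-m\alpha_1}\varpi^*e_1,\ \ldots,\ w^{-m\alpha_r}\varpi^*e_r,
\end{equation}
where $e_1,\ldots,e_r$ is a local frame of $V$ adapted to the flag and $\alpha_i$ is the weight of $e_i$. One of the generators of $\Gamma$ therefore acts on the fiber $\cE_y$ with the eigenvalues $\exp(2\pi\im\,\alpha_i)$. The construction works in holomorphic families.

We write $\End_0$ for trace-free endomorphisms. A Hermitian metric is \emph{projectively flat} if the trace-free part of its Chern curvature vanishes. We use the theorems of Narasimhan--Seshadri and Mehta--Seshadri in the following form.

\begin{theorem}[\cite{NS}, \cite{MS}; see also \cite{Biswas}]\label{MS}
\
\begin{enumerate}
\item If $M$ is not empty, it is a smooth quasi-projective variety of pure dimension
\[
(r^2-1)(g-1)+\sum_{x\in D}\dim \mathrm{Fl}_x,
\]
where $\mathrm{Fl}_x$ is the variety of flags of the given type in $\bC^r$. It is projective if every semistable parabolic bundle with the given data is stable.
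\item A holomorphic family of stable parabolic bundles with the given data induces a holomorphic map to $M$. Locally on $M$ there are universal families, and every family is locally isomorphic to the pullback of one of them.
\item If $V$ is stable, then every $\Gamma$-invariant holomorphic endomorphism of $\cE$ is a scalar, and the Kodaira--Spencer map identifies $T_{[V]}M$ with $H^1(\Sigma,\End_0\cE)^\Gamma$.
\item If $V$ is stable, then $\cE$ has a $\Gamma$-invariant projectively flat metric, which is unique up to multiplication by a positive function. Conversely, if $\cE$ has a projectively flat metric, then $V$ is semistable.
\end{enumerate}
\end{theorem}

\subsection{The $L^2$-metric}\label{sec2.2}

Consider a holomorphic family of stable parabolic bundles over a complex manifold $S$, and let $\cE\to\Sigma\times S$ be the associated equivariant bundle. There is a smooth $\Gamma$-invariant Hermitian metric on $\cE$ that is projectively flat on each $\Sigma\times\{s\}$ (Lemma \ref{smooth}). Let $\nabla$ be the induced connection on $\End\cE$, and let $\Theta$ be the trace-free part of the Chern curvature. Neither changes when the metric is multiplied by a positive function, so both are determined by the family.

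Let $z$ be a local coordinate on $\Sigma$ and let $s^1,s^2,\ldots$ be local coordinates on $S$. The letters $b,c,d$ stand for any of these coordinates, and $i,j,k$ for coordinates on $S$. We regard the components $\Theta_{b\bar c}$ as local sections of $\End_0\cE$. They satisfy $(\Theta_{b\bar c})^*=\Theta_{c\bar b}$, the commutation relations
\begin{equation}\label{comm}
[\nabla_b,\nabla_c]=0,\qquad [\nabla_b,\nabla_{\bar c}]=[\Theta_{b\bar c},\,\cdot\,],
\end{equation}
and the Bianchi identities
\begin{equation}\label{bianchi}
\nabla_b\Theta_{c\bar d}=\nabla_c\Theta_{b\bar d},\qquad \nabla_{\bar c}\Theta_{b\bar d}=\nabla_{\bar d}\Theta_{b\bar c}.
\end{equation}
Projective flatness on the fibers says that $\Theta_{z\bar z}=0$. Put $\xi_i:=\Theta_{i\bar z}$, so that $\xi_i^*=\Theta_{z\bar i}$. Then \eqref{bianchi} gives
\begin{equation}\label{harm}
\nabla_z\xi_i=0,\qquad \nabla_{\bar z}\xi_i^*=0.
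\end{equation}
Thus $\xi_i\,d\bar z$ is a $\Gamma$-invariant harmonic $(0,1)$-form on each fiber. Up to sign, it represents the Kodaira--Spencer class of $\partial_i$ in $H^1(\Sigma,\End_0\cE_s)^\Gamma$; see \cite{ST}.

\begin{definition}
Write $dA=\im\,dz\wedge d\bar z$. The \emph{$L^2$-form} of the family is $\omega_S=\im\sum G_{i\bar j}\,ds^i\wedge d\bar s^j$, where
\[
G_{i\bar j}=\int_\Sigma\tr(\xi_i\,\xi_j^*)\,dA.
\]
\end{definition}

Since $\Theta_{z\bar z}=0$, the form $\omega_S$ is the fiber integral $-\frac12\int_\Sigma\tr(\im\,\Theta\wedge\im\,\Theta)$. Hence it is closed, and by Chern--Weil theory
\begin{equation}\label{class}
[\omega_S]=4\pi^2\int_\Sigma\Big(\frac{c_1(\cE)^2}{2r}-\ch_2(\cE)\Big).
\end{equation}
The $L^2$-form is compatible with pullback of families. By Theorem \ref{MS}, the $L^2$-forms of the local universal families are positive definite and glue to a K\"ahler form $\omega_M$ on $M$, the \emph{$L^2$-metric}. For any family, $\omega_S$ is the pullback of $\omega_M$.

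\section{Positivity of the holomorphic sectional curvature}\label{sec3}

We first attach an integer to the weights. For $j\geq1$, a \emph{regular $j$-gon} is a set of the form $\{c\zeta:\zeta^j=1\}$ with $|c|=1$.

\begin{definition}\label{rho}
For $x\in D$, consider the multiset of the $r$ numbers $\exp(2\pi\im\,\alpha)$, where $\alpha$ runs over the weights at $x$ counted with multiplicity. Let $\rho_x$ be the maximum of $\sum_\nu(j_\nu-1)$ over all partitions of this multiset into regular $j_\nu$-gons. We put $\rho:=\sum_{x\in D}\rho_x$.
\end{definition}

For example, $\rho_x=0$ if no two distinct weights at $x$ differ by an element of $\frac1j\bZ$ with $2\leq j\leq r$. In particular, the points added to $D$ in Section \ref{sec2.1} do not contribute to $\rho$. We prove the following more precise form of Theorem \ref{Main2}.

\begin{theorem}\label{precise}
Suppose that the weights are rational and that $\rho\leq 3-2g$. Then $\omega_M$ has positive holomorphic sectional curvature.
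\end{theorem}

The proof has two parts. Proposition \ref{curv} shows that the curvature is non-negative, and that a direction of zero curvature gives a Higgs field which commutes with its adjoint. Proposition \ref{normal} shows that such a Higgs field is zero.

\subsection{The curvature formula}\label{sec3.1}

The next formula is the equivariant version of Itoh's formula \cite{Itoh}. The bundle $\cE$ need not be simple once the action of $\Gamma$ is forgotten, so we include the computation. It follows the method of Schumacher and Toma \cite{ST}.

\begin{proposition}\label{curv}
Let $s^1,s^2,\ldots$ be K\"ahler normal coordinates at a point $s_0\in M$. On the fiber over $s_0$ of a local universal family, put $\xi=\Theta_{1\bar z}$ and $f=\Theta_{1\bar1}$. Then
\begin{equation}\label{curveq}
R_{1\bar11\bar1}(s_0)=2\int_\Sigma\tr\big(f\,[\xi,\xi^*]\big)\,dA=2\int_\Sigma|\nabla_{\bar z}f|^2\,dA .
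\end{equation}
This number is zero if and only if $[\xi,\xi^*]=0$ on $\Sigma$.
\end{proposition}

\begin{proof}
By \eq\-\hspace{0pt}\eqref{bianchi} we have $\nabla_k\xi_j^*=\nabla_z\Theta_{k\bar j}$. Integration by parts and \eqref{harm} show that $\int_\Sigma\tr(\xi_i\nabla_k\xi_j^*)\,dA=0$. Therefore, near $s_0$,
\begin{equation}\label{first}
\partial_kG_{i\bar j}=\int_\Sigma\tr\big((\nabla_k\xi_i)\,\xi_j^*\big)\,dA .
\end{equation}
The form $(\nabla_k\xi_i)\,d\bar z$ is $\Gamma$-invariant and trace-free. It is harmonic, because $\nabla_z\nabla_k\xi_i=\nabla_k\nabla_z\xi_i=0$. By Theorem \ref{MS}(3), it is a linear combination of the forms $\xi_j\,d\bar z$. At $s_0$ the left side of \eqref{first} vanishes for every $j$, so $\nabla_k\xi_i=0$ on the fiber over $s_0$. Differentiating \eqref{first} once more, we get
\begin{equation}\label{second}
R_{1\bar11\bar1}(s_0)=-\int_\Sigma\tr\big((\nabla_{\bar1}\nabla_1\xi)\,\xi^*\big)\,dA .
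\end{equation}

By \eqref{bianchi}, $\nabla_{\bar1}\xi=\nabla_{\bar z}f$. Two applications of \eqref{comm} give
\[
\nabla_{\bar1}\nabla_1\xi=\nabla_1\nabla_{\bar z}f-[f,\xi]=\nabla_{\bar z}\nabla_1f-2[f,\xi].
\]
The term $\nabla_{\bar z}\nabla_1f$ does not contribute to \eqref{second}, since $\nabla_{\bar z}\xi^*=0$. As $\tr([f,\xi]\xi^*)=\tr(f[\xi,\xi^*])$, this proves the first equality in \eqref{curveq}. Next, \eqref{comm} and \eqref{harm} give
\begin{equation}\label{poisson}
\nabla_z\nabla_{\bar z}f=\nabla_z\nabla_{\bar1}\xi=\nabla_{\bar1}\nabla_z\xi+[\xi^*,\xi]=-[\xi,\xi^*].
\end{equation}
Since $f^*=f$, the second equality in \eqref{curveq} follows by integration by parts.

If $[\xi,\xi^*]=0$, then the curvature vanishes by the first equality. If the curvature vanishes, then $\nabla_{\bar z}f=0$ by the second, and $[\xi,\xi^*]=0$ by \eqref{poisson}.
\end{proof}

\subsection{Normal Higgs fields and their spectral coverings}\label{sec3.2}

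Fix a stable parabolic bundle, with its equivariant bundle $\cE$ and a $\Gamma$-invariant projectively flat metric. A \emph{Higgs field} is an element
\[
\theta\in H^0(\Sigma,\End_0\cE\otimes K_\Sigma)^\Gamma.
\]
We call $\theta=\phi\,dz$ \emph{normal} if $[\phi,\phi^*]=0$ at every point. In the situation of Proposition \ref{curv}, the form $\xi^*dz$ is a Higgs field by \eqref{harm}. It is normal exactly when the curvature vanishes.

\begin{proposition}\label{normal}
If $\rho\leq3-2g$, then every normal Higgs field is zero.
\end{proposition}

\begin{proof}
The hypothesis implies that $g\leq1$. Let $\theta$ be a normal Higgs field. Let $\widetilde\Sigma$ be the universal covering of $\Sigma$, and let $\Pi$ be the group of all lifts to $\widetilde\Sigma$ of elements of $\Gamma$. Then $\Pi$ acts properly discontinuously, and $\widetilde\Sigma/\Pi=C$. It also acts on the pullback of $\cE$, preserving the metric and $\theta$.

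\emph{Step 1: the eigenspaces are parallel.}
Choose a coordinate disc in $\widetilde\Sigma$ on which the number of distinct eigenvalues of $\phi$ is constant. Since $\phi$ is normal, it is diagonalizable, and its spectral projections $P_1,\ldots,P_t$ are self-adjoint. They are also holomorphic, being polynomials in $\phi$ with holomorphic coefficients. Thus $\nabla_{\bar z}P_j=0$ and $\nabla_zP_j=(\nabla_{\bar z}P_j)^*=0$.

The connection on $\End\cE$ is flat. So the $P_j$ extend to parallel, mutually orthogonal projections on all of $\widetilde\Sigma$, with sum equal to the identity. Put $\lambda_j=\tr(\theta P_j)/\rk P_j$. These are pairwise distinct holomorphic $1$-forms on $\widetilde\Sigma$, and by the identity theorem
\[
\theta=\lambda_1P_1+\cdots+\lambda_tP_t\qquad\text{on }\widetilde\Sigma.
\]
A decomposition with these properties is unique up to order. Hence $\Pi$ permutes the pairs $(\lambda_j,P_j)$.

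\emph{Step 2: the weights bound the ramification.}
Fix $j$. Let $\Pi_j\subset\Pi$ be the stabilizer of $(\lambda_j,P_j)$, and let $e$ be its index. The compact connected curve $C_j=\widetilde\Sigma/\Pi_j$ is a covering of $C$ of degree $e$, unramified outside $D$. The form $\lambda_j$ descends to a holomorphic form on $C_j$. Indeed, a holomorphic $1$-form on a disc that is invariant under rotation by the $d$-th roots of unity has the form $u(w^d)\,d(w^d)$ with $u$ holomorphic.

Let $x\in D$, let $y\in\Sigma$ be the point over $x$, and let $\tilde y\in\widetilde\Sigma$ lie over $y$. The stabilizer of $\tilde y$ in $\Pi$ maps isomorphically to $\Gamma$. By \eqref{frame}, it has a generator $\gamma$ whose eigenvalues on $\cE_y$ form the multiset of Definition \ref{rho}. The ramification indices of $C_j\to C$ over $x$ are the lengths of the cycles of $\gamma$ on the $\Pi$-orbit of $P_j$.

A cycle of length $l$ gives a subspace $W_1\oplus\cdots\oplus W_l\subset\cE_y$, with non-zero summands that $\gamma$ permutes cyclically. Let $\zeta$ be a primitive $l$-th root of unity. Conjugation by the operator that acts on $W_i$ as $\zeta^i$ carries the restriction of $\gamma$ to its multiple by $\zeta$. Hence the eigenvalues of $\gamma$ on this subspace contain a regular $l$-gon. Different cycles give orthogonal subspaces, and so they give disjoint parts of the multiset. It follows that the total ramification over $x$ is at most $\rho_x$. By the Riemann--Hurwitz formula, the genus $g_j$ of $C_j$ satisfies
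\begin{equation}\label{RH}
2g_j-2\leq e(2g-2)+\rho .
\end{equation}

\emph{Step 3: the eigenvalues come from $C$.}
We claim that $g_j=g$. This is clear if $e=1$. If $e\geq2$, then \eqref{RH} and $g\leq1$ give
\[
2g_j-2\leq2(2g-2)+3-2g=2g-1.
\]
So $g_j\leq g$, and the claim follows. Every holomorphic $1$-form on $C_j$ is therefore the pullback of one on $C$. In particular, $\lambda_j$ is invariant under all of $\Pi$. Since the forms $\lambda_1,\ldots,\lambda_t$ are distinct, $P_j$ is also $\Pi$-invariant. It descends to a $\Gamma$-invariant holomorphic endomorphism of $\cE$, which is a scalar by Theorem \ref{MS}(3). Thus $t=1$, so $\theta$ is a scalar. It is trace-free, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Given a unit tangent vector at $s_0\in M$, choose normal coordinates in which it equals $\partial_1$. Then $\xi\neq0$, because $G_{1\bar1}(s_0)=1$. By Proposition \ref{normal}, the Higgs field $\xi^*dz$ is not normal. Hence $R_{1\bar11\bar1}(s_0)>0$ by Proposition \ref{curv}.
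\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Here the given weights may be real. For a subbundle $F\subset V$, the number $r\pdeg F-\rk F\cdot\pdeg V$ is an integer plus the value of one of finitely many linear forms in the weights. Its non-zero values are therefore bounded away from zero, and they keep their signs under a small change of the weights. Under such a change, stable bundles remain stable, and bundles that are not semistable remain so. By hypothesis there are no other bundles. We may thus move to nearby rational weights with $\rho=0$ without changing $M$, and apply Theorem \ref{precise}.
\end{proof}

\begin{remark}\label{higher}
The restriction on the genus is necessary for the positivity of $\omega_M$. Suppose that $g\geq2$, that $r\geq2$, and that semistability implies stability. Choose a connected unramified covering $q:C'\to C$ of degree $r$, and a line bundle $L$ on $C'$ with $\det q_*L\cong\Lambda$. Distribute the $r$ weights at each $x\in D$ among the points of $q^{-1}(x)$. This makes $L$ and $q_*L$ parabolic bundles.

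Give the equivariant line bundle attached to $L$ on $\Sigma\times_CC'$ an invariant metric whose curvature is pulled back from $\Sigma$. Its direct image on $\Sigma$ is projectively flat, so $q_*L$ is stable. Since $C'$ has larger genus than $C$, it carries a non-zero holomorphic $1$-form of trace zero. Multiplication by this form is a non-zero normal Higgs field. Its adjoint is a tangent vector of zero curvature, by Proposition \ref{curv}.
\end{remark}

\section{Blow-ups along elliptic curves}\label{sec4}

In this section we prove Theorem \ref{Main1}, and we keep its notation. Choose an origin of $E$, and write $E=\Pic^0(C)$, where $C$ is the dual elliptic curve. Fix a line bundle $\Lambda$ of degree one on $C$. We use Atiyah's theorem \cite{Atiyah}: for each rank and each line bundle of degree one on $C$, there is exactly one stable bundle with that rank and determinant, up to isomorphism. Note that a bundle of degree one is stable if and only if all of its proper subbundles have degree at most zero.

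Let $U$ be the stable bundle of rank $r$ with $\det U\cong\Lambda$. We shall identify $P$ with a space of parabolic structures on $U$, and then choose weights for which the points of $E$ are unstable. This is an instance of the wall-crossing studied by Boden and Hu \cite{BH} and by Thaddeus \cite{Tha}. For rank two and three marked points, the description of the moduli space as a blow-up of $(\bP^1)^3$ is due to Boozer \cite{Boozer}. We give a direct argument that covers all cases.

\subsection{The embedding of the elliptic curve}\label{sec4.1}

Let $L\in\Pic^0(C)$. Stability gives $\Hom(U,L)=0$. By Serre duality and the Riemann--Roch theorem, $H^1(U\otimes L^{-1})=0$ and $\dim\Hom(L,U)=1$. A non-zero map $L\to U$ vanishes nowhere, since $U$ has no line subbundle of positive degree. For $x\in C$, we let $\iota_x(L)\in\bP(U_x)$ be the image of the fiber $L_x$.

\begin{lemma}\label{embedding}
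There are distinct points $x_1,\ldots,x_k\in C$ such that $\iota_{x_i}:E\to\bP(U_{x_i})$ is the morphism given by the complete linear system $|A_i|$. The product map
\[
\iota:E\to P:=\bP(U_{x_1})\times\cdots\times\bP(U_{x_k})
\]
is a closed embedding.
\end{lemma}

\begin{proof}
Let $\cP$ be the normalized Poincar\'e bundle on $C\times E$. Then $c_1(\cP)^2=-2$, and $x\mapsto\cP_x:=\cP|_{\{x\}\times E}$ is an isomorphism $C\to\Pic^0(E)$. The direct image $N$ of $U\otimes\cP^{-1}$ on $E$ is a line bundle. By the Grothendieck--Riemann--Roch theorem, $\deg N=\frac r2c_1(\cP)^2=-r$.

Evaluation at $x$ makes $N\otimes\cP_x$ a subbundle of $U_x\otimes\cO_E$, and this subbundle defines $\iota_x$. Hence $\iota_x^*\cO(1)\cong N^{-1}\otimes\cP_x^{-1}$. As $x$ varies, every line bundle of degree $r$ on $E$ occurs exactly once. This determines the points $x_i$.

Suppose that the image of $\iota_x$ lies in $\bP(W)$ for a hyperplane $W\subset U_x$. The bundle $\ker(U\to U_x/W)$ has degree zero, and it is semistable because it is a subsheaf of $U$. It would contain every $L\in\Pic^0(C)$, although it has only finitely many Jordan--H\"older factors. So the image of $\iota_x$ spans $\bP(U_x)$. A line bundle of degree $r$ on $E$ has $r$ independent sections, so the linear system is complete.

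If $r\geq3$, then $A_1$ is very ample. If $r=2$, then $k\geq3$, and a subscheme of length two contracted by $\iota$ would belong to both $|A_1|$ and $|A_2|$. This is impossible.
\end{proof}

\subsection{The moduli space is the blow-up}\label{sec4.2}

We consider bundles $V$ of rank $r$ and determinant $\Lambda$, together with lines $\ell_i\subset V_{x_i}$ for $1\leq i\leq k$. We give $\ell_i$ a rational weight $a>0$, and $V_{x_i}/\ell_i$ the weight $0$. The parabolic slope of $V$ is
\[
\mu=\frac{1+ka}{r}.
\]
We assume that
\begin{equation}\label{chamber}
a<1,\qquad (k-1)a<\mu<ka<2\mu .
\end{equation}
When $a=1/n$ we have $\mu=ka$, so \eqref{chamber} holds for all $a$ slightly larger than $1/n$. Since $r\mu=1+ka$, it follows from \eqref{chamber} that
\begin{equation}\label{chamber2}
(r-2)\mu<1<(r-1)\mu<1+a .
\end{equation}
Let $M$ be the resulting moduli space.

For $L\in\Pic^0(C)$, let $F_L$ be the stable bundle of rank $r-1$ with determinant $\Lambda\otimes L^{-1}$. As in Section \ref{sec4.1},
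\[
\Hom(F_L,L)=0,\qquad \Ext^1(L,F_L)=0,\qquad \dim\Hom(L,F_L)=1.
\]
Put $W_L=\bigoplus_{i}\Hom(L_{x_i},(F_L)_{x_i})$, a vector space of dimension $n$. Let $W_L^0\subset W_L$ be the image of $\Hom(L,F_L)$ under evaluation. It is a line: a non-zero map $L\to F_L$ has no zero if $r\geq3$, and it has one zero if $r=2$, in which case $k\geq3$.

\begin{lemma}\label{list}
Every semistable $(V,\ell_1,\ldots,\ell_k)$ is stable. Up to isomorphism, the stable ones are the following.
\begin{enumerate}
\item[(A)] $V=U$, and $(\ell_1,\ldots,\ell_k)\in P\setminus\iota(E)$. Distinct points give non-isomorphic objects.
\item[(B)] $V=F_L\oplus L$ for some $L\in E$, and $\ell_i$ is the graph of $w_i$, where $w=(w_i)\in W_L\setminus W_L^0$. For a fixed $L$, the isomorphism classes correspond bijectively to the points of $\bP(W_L/W_L^0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subset V$ be a subbundle of rank $s$ with $0<s<r$. Suppose that it has degree $d$ and contains exactly $j$ of the lines $\ell_i$. We compare $\pdeg F=d+ja$ with $s\mu$, using \eqref{chamber} and \eqref{chamber2}.
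\begin{itemize}
\item If $d\geq2$, or if $d=1$ and $j\geq1$, then $d+ja\geq1+a>s\mu$.
\item If $d=1$ and $j=0$, then $d>s\mu$ for $s\leq r-2$, and $d<s\mu$ for $s=r-1$.
\item If $d=0$ and $j=k$, then $ka>s\mu$ for $s=1$, and $ka<s\mu$ for $s\geq2$.
\item If $d=0$ and $j<k$, or if $d<0$, then $d+ja\leq(k-1)a<s\mu$.
\end{itemize}
Equality never occurs, which proves the first assertion. Moreover, stability is equivalent to the following two conditions.
\begin{enumerate}
\item[(i)] Every proper subbundle of positive degree has rank $r-1$ and degree one, and contains none of the $\ell_i$.
\item[(ii)] No line subbundle of degree zero contains all of the $\ell_i$.
\end{enumerate}

If $V$ has no proper subbundle of positive degree, then $V\cong U$. Condition (i) is vacuous, and (ii) says that $(\ell_i)\notin\iota(E)$. The automorphisms of $U$ are scalars. This is case (A).

Now suppose that (i) holds and that $V$ has a proper subbundle $F$ of positive degree. By (i), $F$ is stable of rank $r-1$ and degree one. Hence $L=V/F$ has degree zero, $F\cong F_L$, and $V\cong F_L\oplus L$.

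Conversely, let $F$ be any proper subbundle of positive degree in $F_L\oplus L$. Its image in $L$ has degree at most zero, so $F\cap F_L$ has positive degree. The stability of $F_L$ then forces $F=F_L$. For $V=F_L\oplus L$, condition (i) therefore says that each $\ell_i$ is the graph of some $w_i$. A line subbundle of degree zero through these lines maps isomorphically to $L$, so it is the graph of an element of $\Hom(L,F_L)$. Thus (ii) says that $w\notin W_L^0$. Finally, the automorphisms of $F_L\oplus L$ act on $W_L$ by the maps $w\mapsto cw+w^0$ with $c\in\bC^*$ and $w^0\in W_L^0$. This is case (B).
\end{proof}

By Theorem \ref{MS}(1), $M$ is smooth and projective, of pure dimension $k(r-1)=n$.

\begin{proposition}\label{blowup}
The moduli space $M$ is isomorphic to the blow-up of $P$ along $\iota(E)$. The fiber over $\iota(L)$ consists of the objects of type \textup{(B)} with $V=F_L\oplus L$.
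\end{proposition}

\begin{proof}
The slope of $F_L$ is larger than that of $U$, so $\Hom(F_L,U)=0$. By Lemma \ref{list}, the space $\Hom(V,U)$ is therefore one-dimensional at every point of $M$. In case (A), a generator $\varphi$ is an isomorphism. In case (B), it is the composite $F_L\oplus L\to L\to U$. In both cases $\varphi(\ell_i)\neq0$ for all $i$, and we define
\[
\beta:M\to P,\qquad \beta(V,\ell_1,\ldots,\ell_k)=(\varphi(\ell_1),\ldots,\varphi(\ell_k)).
\]
By Grauert's theorem on direct images, $\varphi$ can be chosen to vary holomorphically in a local universal family. Hence $\beta$ is a morphism.

The map $\beta$ sends the objects of type (A) bijectively onto $P\setminus\iota(E)$. It sends the objects of type (B) with a given $L$ to $\iota(L)$. So $\beta$ is an isomorphism over $P\setminus\iota(E)$. The fiber over $\iota(L)$ is the image of $W_L\setminus W_L^0$ under a morphism with two-dimensional fibers, so it is irreducible of dimension $n-2$. Since $\beta$ is proper, $B=\beta^{-1}(\iota(E))$ is irreducible of dimension $n-1$. As $M$ has pure dimension $n$, it follows that $M$ is irreducible and that $\beta$ is birational. We conclude by Lemma \ref{recognition}.
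\end{proof}

\subsection{K\"ahler classes and Hodge numbers}\label{sec4.3}

In the next lemma $k=1$, so that $P=\bP^n$ and $r=n+1\geq4$. Let $H$ be the pullback to $M$ of the hyperplane class, and let $B$ be the exceptional divisor.

\begin{lemma}\label{classes}
If $k=1$, then $[\omega_M]=4\pi^2m\,\big(aH-(a-\mu)B\big)$.
\end{lemma}

\begin{proof}
Let $(\cV,\ell)$ be a family of stable objects over $T=\bP^1$. On $\Sigma\times T$, let $\eta$ and $h$ be the pullbacks of the classes of a point of $\Sigma$ and of a point of $T$. Let $y\in\Sigma$ lie over $x_1$. By \eqref{frame}, the quotient $\cE/\varpi^*\cV$ has a filtration with $ma$ graded pieces, each isomorphic to the line bundle $\ell$ on $\{y\}\times T$. Hence
\begin{equation}\label{chE}
\ch(\cE)=\varpi^*\ch(\cV)+ma\,\eta\,\big(1+(\deg\ell)\,h\big).
\end{equation}
We apply \eqref{class} to two such families.

First, let $T$ be a line in $\bP^n$ that misses $\iota(E)$, with $\cV=U$ and $\ell=\cO_T(-1)$. Then $H\cdot T=1$ and $B\cdot T=0$. By \eqref{chE}, $c_1(\cE)^2=0$ and $\ch_2(\cE)=-ma$. Thus $[\omega_M]\cdot T=4\pi^2ma$.

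Second, choose a complement $W'$ of $W_L^0$ in $W_L$. Over $\bP(W')$, consider $\cV=(F_L\boxtimes\cO(1))\oplus L$. Let $\ell$ be the graph of the tautological section of $W'\otimes\cO(1)$; it is a trivial line bundle. This family defines a bijective morphism from $\bP(W')$ onto the fiber $\beta^{-1}(\iota(L))\cong\bP^{n-2}$, and hence an isomorphism. A line $T\subset\bP(W')$ therefore satisfies $H\cdot T=0$ and $B\cdot T=-1$. On $\Sigma\times T$, formula \eqref{chE} gives
\[
c_1(\cE)=mr\mu\,\eta+(r-1)h,\qquad \ch_2(\cE)=m.
\]
Thus $[\omega_M]\cdot T=4\pi^2m\big((r-1)\mu-1\big)=4\pi^2m(a-\mu)$. The classes $H$ and $B$ span $H^2(M;\mathbb{R})$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
At each $x_i$, the multiset of Definition \ref{rho} consists of $r-1$ copies of $1$ and one copy of $\exp(2\pi\im\,a)$. So $\rho_{x_i}=1$ if $a=1/2$, and $\rho_{x_i}=0$ otherwise. Choose a rational $a\neq1/2$ that satisfies \eqref{chamber}. By Theorem \ref{precise} and Proposition \ref{blowup}, $\omega_M$ is a K\"ahler metric of positive holomorphic sectional curvature on $\Bl_EP$.

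Now let $k=1$. Then $\rho\leq1=3-2g$ for every $a$, including $a=1/2$. A K\"ahler class has positive degree on a line in a fiber of $B\to E$ and on the strict transform of a secant line of $E$. Hence every rational K\"ahler class is a positive multiple of $H-tB$, for some rational $t$ with $0<t<1/2$. Put
\[
a=\frac{1}{r(1-t)-1}.
\]
Then $0<a<1$ because $r\geq4$, and $\mu=(1-t)a$. So \eqref{chamber} holds. By Lemma \ref{classes}, $[\omega_M]=4\pi^2ma\,(H-tB)$. A positive multiple of $\omega_M$ is the required metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(1) Write the hypersurface as
\[
X=\{p_1f_1+p_2f_2=0\}\subset\bP^1\times P.
\]
Here either $P=\bP^3$ and the $f_i$ are quadrics, or $P=(\bP^1)^3$ and the $f_i$ have multidegree $(1,1,1)$. By the Jacobian criterion, the smoothness of $X$ implies that $E=\{f_1=f_2=0\}$ is a transverse intersection. Thus $X=\Bl_EP$. The curve $E$ is connected by the Lefschetz theorem, and it has genus one by adjunction.

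In the first case $E$ is an elliptic normal quartic. In the second case, the three projections have degree two on $E$. If two of them came from isomorphic line bundles, then $E$ would lie on a divisor of multidegree $(1,1,0)$, up to order. The Koszul resolution
\[
0\to\cO(-1,-1,-2)\to\cO(0,0,-1)^{\oplus2}\to I_E(1,1,0)\to0
\]
shows that there is no such divisor. So Theorem \ref{Main1} applies in both cases.

The threefold $X$ is Fano by adjunction. The blow-up formula gives $H^3(X;\bZ)\cong H^1(E;\bZ)(-1)$, so the intermediate Jacobian of $X$ is $E$. Every elliptic curve embeds in $\bP^3$ as an intersection of two quadrics.

(2) For $\Bl_E\bP^n$, the blow-up formula gives $b_3=b_5=\cdots=b_{2n-3}=2$. The even Betti numbers of a compact K\"ahler manifold are positive.

(3) By symmetry we may assume that $d=p-q\geq0$. The hypothesis says that $0\leq q-d\leq n-3d$. Let $X$ be a threefold from (1). A product of metrics of positive holomorphic sectional curvature has the same property. By the K\"unneth formula, the $n$-fold $X^d\times\bP^{n-3d}$ has a non-zero class of type $(2d+j,d+j)$ whenever $0\leq j\leq n-3d$. We take $j=q-d$.
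\end{proof}

\section{Appendix}\label{sec5}

\subsection{Smooth dependence of the projectively flat metric}

The following fact was used in Section \ref{sec2.2}.

\begin{lemma}\label{smooth}
Let $\cE\to\Sigma\times S$ come from a holomorphic family of stable parabolic bundles. Then $\cE$ has a smooth $\Gamma$-invariant Hermitian metric that is projectively flat on each $\Sigma\times\{s\}$.
\end{lemma}

\begin{proof}
Fix a smooth $\Gamma$-invariant metric on $\det\cE$. By Theorem \ref{MS}(4), each $\cE_s$ has exactly one invariant projectively flat metric $h_s$ with this determinant. We show that $h_s$ is smooth in $s$ near a given point $s_0$.

Extend $h_{s_0}$ to a smooth invariant metric $h'$ with the prescribed determinant. Near $s_0$, identify the bundles $(\cE_s,h'_s)$ with $(\cE_{s_0},h_{s_0})$ by smooth equivariant isometries. For an invariant, trace-free, self-adjoint endomorphism $u$, let $\Phi(s,u)$ be the trace-free part of $\im$ times the curvature of $h'_se^u$, conjugated by $e^{u/2}$ and divided by a fixed invariant area form. It is again invariant, trace-free and self-adjoint.

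We obtain a smooth map $\Phi$ from pairs $(s,u)$ with $u$ of class $C^{2,1/2}$ to endomorphisms of class $C^{0,1/2}$, and $\Phi(s_0,0)=0$. Its derivative in $u$ at $(s_0,0)$ is a positive multiple of $\nabla^*\nabla$ for the flat connection on $\End_0\cE_{s_0}$. This operator is elliptic and self-adjoint. Its kernel consists of parallel invariant trace-free endomorphisms, and these vanish by Theorem \ref{MS}(3). The implicit function theorem and elliptic regularity give a smooth solution $u(s)$. By uniqueness, $h'_se^{u(s)}=h_s$.
\end{proof}

\subsection{A criterion for a morphism to be a blow-up}

The following lemma, used in Proposition \ref{blowup}, is a special case of a criterion of Ein and Shepherd-Barron \cite[Theorem 1.1]{ESB}.

\begin{lemma}\label{recognition}
Let $\beta:M\to P$ be a birational morphism of smooth projective varieties of dimension $n\geq3$, and let $E\subset P$ be a smooth connected curve. Suppose that $\beta$ is an isomorphism over $P\setminus E$ and that the set $B=\beta^{-1}(E)$ is an irreducible divisor. Then $\beta$ is the blow-up of $P$ along $E$.
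\end{lemma}

\begin{proof}
Let $\pi:X\to P$ be the blow-up, with exceptional divisor $B'$. The Jacobian determinant of $\pi$ vanishes to order $n-2$ along $B'$. Let $b$ be the order of vanishing of $\Jac\beta$ along $B$. Choose local coordinates on $P$ in which $E=\{y_2=\cdots=y_n=0\}$. The $n-1$ functions $\beta^*y_2,\ldots,\beta^*y_n$ vanish along $B$, so $b\geq n-2$.

The birational map $\psi=\beta^{-1}\circ\pi$ is regular at a general point of $B'$, and it maps this point into $B$. The chain rule gives
\[
n-2=\ord_{B'}(\Jac\psi)+b\cdot\ord_{B'}(\psi^*B).
\]
Hence $\Jac\psi$ does not vanish along $B'$, and $\psi$ is an isomorphism in codimension one that carries $B'$ to $B$. It follows that $\pi_*\cO_X(-jB')=\beta_*\cO_M(-jB)$ for all $j\geq0$.

Let $A$ be an effective ample divisor on $M$ that does not contain $B$. Then $A=\beta^*\beta_*A-cB$ with $c\geq0$. We have $c\neq0$, because $A$ is positive on the curves contracted by $\beta$. So $-B$ is $\beta$-ample. Since $-B'$ is $\pi$-ample, both $M$ and $X$ are isomorphic over $P$ to $\operatorname{Proj}\bigoplus_{j\geq0}\beta_*\cO_M(-jB)$.
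\end{proof}

\end{document}
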